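# Radicality and minimal primes of conditional independence ideals with a hidden variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke, Mohammadi and Motwani attached an ideal $I_\Delta$ of 2-minors and 3-minors to a $k\times\ell$ grid and analysed it for $k=2$. We decide its radicality for all parameters: $I_\Delta$ is radical if and only if $k\le3$, or $\ell\le4$, or $(k,\ell)=(4,5)$. We also classify the minimal primes for $k\le5$. When 3-minors are replaced by $t$-minors, we classify the minimal primes for $k=3$ and decide radicality for all $k\ne3$.

## 1. Introduction

We work over $\mathbb C$. Let $t\ge3$ and $d,\ell\ge t$. For $i\in[k]$ and $j\in[\ell]$, let $x_{ij}$ be a vector of $d$ indeterminates. Write $I_s(\cdot)$ for the ideal of $s$-minors of a matrix, and put

$$I=\sum_{j=1}^{\ell} I_2(x_{1j},\dots,x_{kj})+\sum_{i=1}^{k} I_t(x_{i1},\dots,x_{i\ell})\subset \mathbb C[x].$$

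This is the ideal of the statements $X\perp Y_1\mid Y_2$ and $X\perp Y_2\mid\{Y_1,H\}$, where $H$ is a hidden variable with $t-1$ states. For $t=3$ it is the ideal $I_\Delta$ of [CMM].

### Previous results

- Without the hidden variable ($t=2$), Fink [Fi] proved that $I$ is always radical and found its minimal primes.
- For $t=\ell$, the minimal primes were found in [CMR].
- For $t=3$, the main theorem of [CMM] writes $V(I)$ as a union of configuration spaces of line arrangements. For $k=2$ it classifies the minimal primes and states that $I$ is radical. (The argument there decomposes $\sqrt I$.)
- For $k=2$, the classification was extended to $d=t$ in [ADFMSY] and to all $d\ge t$ in [AALMS].

The last paper also gives a general reduction. For a tuple $A=(A_1,\dots,A_k)$ of subsets of $[\ell]$, put $T(j)=\{i:j\in A_i\}$. Call $A$ a *cover* if every $T(j)$ is nonempty. Let $F_A$ be the variety of tuples of nonzero vectors $v_1,\dots,v_\ell\in\mathbb C^d$ such that each space $W_i=\langle v_j:j\in A_i\rangle$ has dimension $t-1$ and contains no $v_j$ with $j\notin A_i$.

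**Reduction theorem** [AALMS, Theorem A]. *The irreducible components of $V(I)$ correspond bijectively to pairs $(A,C)$, where $A$ is a cover and $C$ is an irreducible component of $F_A$. The component attached to $(A,C)$ is the closure of the set of points $(\lambda_{ij}v_j)$ with $v\in C$ and $\lambda_{ij}=0$ for $j\notin A_i$.*

In [AALMS] the components of $F_A$ are determined for $k=2$ and for $t=\ell$. For $k\ge3$ and $\ell>t$, I know of no explicit classification or radicality result beyond computed examples. I also know of no earlier non-radical member of this family.

### New results

**Theorem A.**

1. *Let $t=3$. For every $d\ge3$, the ideal $I$ is radical if and only if $k\le3$, or $\ell\le4$, or $(k,\ell)=(4,5)$.*
2. *Let $t\ge4$ and $k\ne3$. Then $I$ is radical if and only if $k\le2$ or $\ell\le t+1$.*

Part 1 settles radicality for the whole family of [CMM]. Theorem A also shows that the decompositions of $\sqrt I$ known for $k=2$ and for $t=\ell$ are decompositions of $I$ itself. I do not settle radicality for $t\ge4$, $k=3$, $\ell\ge t+2$.

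Now let $k=3$ and $r=t-1$. Every triple of subspaces $W_1,W_2,W_3\subset\mathbb C^d$ is a direct sum of the following triples, with unique multiplicities (the $D_4$ case of [Ga]):

- for each $T\subseteq[3]$, $a_T$ copies of a one-dimensional space that lies in $W_i$ exactly for $i\in T$;
- $e$ copies of three distinct one-dimensional subspaces of a two-dimensional space.

A *type* is a family $(a,e)$ of nonnegative integers with $2e+\sum_Ta_T=d$ and $e+\sum_{T\ni i}a_T=r$ for each $i$. The space $W_T=\bigcap_{i\in T}W_i$ has dimension $w_T$, where $w_T=r$ if $|T|=1$ and $w_T=\sum_{T'\supseteq T}a_{T'}$ if $|T|\ge2$. Given a cover, put

$$n_T=\#\{j:T(j)=T\},\qquad b=\max(a_{123}-n_{123},0).$$

Below, $P$ ranges over the 2-subsets of $[3]$.

**Theorem B.** *Let $k=3$, with $t,\ell,d$ arbitrary. The minimal primes of $I$ correspond bijectively to the pairs of a cover and a type satisfying:*

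1. *if $n_T>0$, then $w_T>0$ and $w_T>w_{T\cup\{i\}}$ for all $i\notin T$;*
2. *for each $i$, $|A_i|\ge r$ and $n_i+a_{123}+\sum_{P\ni i}\min(n_P,a_P)\ge r$;*
3. *if $a_\emptyset>0$, then $e=0$, $n_P\ge a_P$ for all $P$, and $\sum_P\min(n_P-a_P,b)\ge2b$;*
4. *if $a_i>0$, then $n_P\ge a_P+b$ for $P=[3]\setminus\{i\}$;*
5. *if $e>0$, then $b=0$.*

*The corresponding component of $F_A$ is the closure of the locus where $(W_1,W_2,W_3)$ has the given type.*

**Theorem C.** *Let $t=3$ and $k\le5$. For every $d\ge3$, each nonempty $F_A$ is irreducible. The minimal primes of $I$ correspond bijectively to the covers such that:*

- *(L1) each $A_i$ has at least two elements and is not properly contained in any $A_{i'}$;*
- *(L2) if $A_i\ne A_{i'}$, then all $j\in A_i\cap A_{i'}$ have the same set $T(j)$.*

*The bound $k\le5$ is sharp: for $(k,\ell,d)=(6,9,4)$, some $F_A$ is reducible.*

For $d=3$, Theorem C is close to the irreducibility results for plane configurations in [CMM] and [CGMM]. What it adds is the explicit list, valid for every $d$, and the sharp bound.

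## 2. Tools

Let $R=\mathbb C[v_1,\dots,v_\ell]$, where the $v_j$ are the columns of a generic $d\times\ell$ matrix. Grade $R$ by $\mathbb N^\ell$. For $B\subseteq[\ell]$, let $I_s(B)$ be the ideal of $s$-minors on the columns in $B$. Brackets denote $d\times d$ minors. Put

$$J_A=\sum_i I_t(A_i).$$

Call $c\in\mathbb N^\ell$ *admissible* for $A$ if $c_j\ge|T(j)|$ for all $j$, and $c_j=0$ whenever $T(j)=\emptyset$.

**Lemma 1.** *The ideal $I$ is radical if and only if $(\sqrt{J_A})_c=(J_A)_c$ for every tuple $A$ and every admissible $c$.*

*Proof.* The substitution $\pi:x_{ij}\mapsto\lambda_{ij}v_j$ has kernel $\sum_jI_2(x_{1j},\dots,x_{kj})\subseteq I$. Grade $\mathbb C[x]$ by $\mathbb N^{k\times\ell}$ and fix a degree $\alpha$. Put $A_i=\{j:\alpha_{ij}>0\}$ and $c_j=\sum_i\alpha_{ij}$. Exactly the admissible pairs $(A,c)$ arise in this way.

We have $\pi(\mathbb C[x]_\alpha)=\lambda^\alpha R_c$. A $t$-minor from grid row $i$ has a multiple in degree $\alpha$ exactly when its columns lie in $A_i$. Hence $\pi(I_\alpha)=\lambda^\alpha(J_A)_c$.

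The points of $V(I)$ are the $(\lambda_{ij}v_j)$ with $v\in V(J_{A'})$, where $A'_i=\{j:\lambda_{ij}\ne0\}$. If $\lambda^\alpha\neq0$, then $A_i'\supseteq A_i$ for all $i$, so $V(J_{A'})\subseteq V(J_A)$. The case $A'=A$ occurs. Therefore $\pi((\sqrt I)_\alpha)=\lambda^\alpha(\sqrt{J_A})_c$. ∎

We use three known facts.

**(F1)** Fix an order of the columns. Every ideal obtained by sums and intersections from ideals $I_s(B)$, with $B$ an interval, is radical [Se, Theorem 2.1 and §1]. These ideals therefore satisfy the distributive laws, since their zero sets do. In particular $I_s(B)+I_s(B')$ is always radical, because any two sets are intervals for a suitable order.

**(F2)** Let $C\subseteq B$ and $|C|\le s$. The $s$-minors on columns of $B$ that use all the columns of $C$ generate a radical ideal. Indeed, list $C$ first. These minors, together with the larger minors using $C$, generate the same ideal and form an order ideal in the poset of minors of $B$. The quotient is then an algebra with straightening law, so it is reduced [BV, §5].

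**(F3)** Under $\mathrm{GL}_d$, the ideal $I_s([\ell])$ is the sum of the isotypic components of $R$ whose partitions have at least $s$ parts [DEP].

Setting variables to zero shows that $R/J_A$ for smaller $d$ is a retract of $R/J_A$ for larger $d$. So radicality descends to smaller $d$. In the same way, radicality of $I$ descends to smaller $k,\ell,d$. The next lemma goes in the other direction.

**Lemma 2.** *Let $d>m$. Suppose that $(\sqrt{J_A})_c=(J_A)_c$ for matrices with $m$ rows, and that $(\sqrt{J_A}\cap I_{m+1}([\ell]))_c\subseteq J_A$ for matrices with $d$ rows. Then $(\sqrt{J_A})_c=(J_A)_c$ for matrices with $d$ rows.*

*Proof.* By complete reducibility it suffices to treat a highest weight vector $f\in(\sqrt{J_A})_c$. If its weight has at most $m$ parts, then $f$ involves only the first $m$ rows, and the first hypothesis applies. Otherwise (F3) and the second hypothesis apply. ∎

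For columns $p\ne q$, write $f\mapsto\bar f$ for the substitution $v_p\mapsto v_q$. It maps each $R_c$ onto the corresponding graded piece of the ring on the other $\ell-1$ columns, with kernel $I_2(\{p,q\})_c$. Let $\bar A$ be obtained from $A$ by replacing $p$ by $q$.

**Lemma 3.** *If $J_{\bar A}$ is radical and $c_p,c_q>0$, then $(\sqrt{J_A})_c\subseteq J_A+I_2(\{p,q\})$.*

*Proof.* Let $f\in(\sqrt{J_A})_c$. Then $\bar f\in\sqrt{J_{\bar A}}=J_{\bar A}$. Every generating minor of $J_{\bar A}$ is the image of a generating minor $g$ of $J_A$. Since $c_p,c_q\ge1$, its coefficient in $\bar f$ lifts to degree $c-\deg g$. So $\bar f=\bar h$ for some $h\in(J_A)_c$, and $f-h\in I_2(\{p,q\})$. ∎

## 3. Three sets of columns

**Proposition 4.** *For any three sets of columns, $J=I_3(A_1)+I_3(A_2)+I_3(A_3)$ is radical.*

*Proof.* We use induction on $\ell$. We may assume that the $A_i$ cover $[\ell]$. By (F1) we may assume that each has at least three elements. If two of them are disjoint, all three are intervals for a suitable order. So we may also assume that they meet pairwise.

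Let $f\in(\sqrt J)_c$. If some $c_j=0$, set $v_j=0$ and use induction. Assume therefore that all $c_j>0$. There are three cases.

**Case 1: two of the sets share two columns.** Say $p,q\in A_1\cap A_2$. Put $D=I_2(\{p,q\})$ and $B=A_1\cup A_2$. By induction and Lemma 3, we may assume $f\in D$.

Order the columns in blocks $B\setminus A_3$, $B\cap A_3$, $A_3\setminus B$, with $p$ and $q$ adjacent. By (F1), the ideal $I_3(B)+I_3(A_3)\supseteq J$ is radical, and

$$f\in D\cap\bigl(I_3(B)+I_3(A_3)\bigr)=\bigl(D\cap I_3(B)\bigr)+\bigl(D\cap I_3(A_3)\bigr).$$

At a zero of $I_3(A_1)+I_3(A_2)$, either $v_p,v_q$ are dependent or their span contains all the columns of $B$. So $D\cap I_3(B)$ vanishes there. By (F1), it is contained in $I_3(A_1)+I_3(A_2)$. Hence $f\in J$.

**Case 2: all pairwise intersections equal $\{q\}$.** Put $Q=\mathbb C[v_q]$ and $M_i=\mathbb C[v_j:j\in A_i]/I_3(A_i)$, so that

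$$R/J=M_1\otimes_QM_2\otimes_QM_3.$$

Let $N_i$ be the part of $M_i$ of degree $c_j$ in $v_j$ for all $j\in A_i\setminus\{q\}$. It is a finitely generated $Q$-module, graded by the degree in $v_q$. The class of $f$ lies in degree $c_q>0$ of $N=N_1\otimes_QN_2\otimes_QN_3$.

The 3-minors form a Gröbner basis of $I_3(A_i)$ for a diagonal order [St]. Their leading terms have degree at most one in $v_q$. Thus $N_i$ degenerates to a direct sum of modules $Q/(\text{some variables})$ generated in degree zero. Its Castelnuovo–Mumford regularity is therefore at most $0$.

Each $N_i$ is $\mathrm{GL}_d$-equivariant, so it is locally free away from $v_q=0$. We now use the following result [EHU]: finitely generated graded $Q$-modules with $\dim\operatorname{Tor}_1^Q(M,M')\le1$ satisfy

$$\operatorname{reg}(M\otimes_Q M')\le\operatorname{reg}M+\operatorname{reg}M'.$$

Applying it twice gives $\operatorname{reg}N\le0$. Hence no nonzero element of $N$ of positive degree is killed by a power of the ideal $(v_q)$.

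Invert any coordinate of $v_q$. Column operations then turn the $I_3(A_i)$ into ideals of 2-minors of three generic matrices in disjoint variables. So the localized ring is reduced. The nilpotent class of $f$ is therefore killed by a power of $(v_q)$, and it is zero.

**Case 3: the pairwise intersections are three distinct columns.** Call these columns *vertices*. Call the other $n=\ell-3$ columns *private*.

First let $d=4$. The variety $Z_i=V(I_3(A_i))$ is Cohen–Macaulay of codimension $2(|A_i|-2)$ [BV]. These codimensions sum to $2n$, so every component of $V(J)$ has dimension at least $12+2n$.

Consider the variety of tuples $(W_1,W_2,W_3,v)$, where $W_i\subset\mathbb C^4$ is a two-dimensional space containing the columns of $A_i$. It maps onto $V(J)$. Stratify it according to which vertex vectors are zero and which are proportional. If the two vertices of $A_i$ have rank $\rho$, then $W_i$ moves in a Grassmannian of dimension $2(2-\rho)$. The strata are thus irreducible, with the following dimensions.

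| Vertex vectors | Dimension minus $2n$ |
|---|---|
| $s$ are zero, the others nonzero and pairwise independent ($0\le s\le3$) | $4(3-s)+4s=12$ |
| all are nonzero and proportional | $6+6=12$ |
| two are nonzero and proportional, the third is independent of them | $9+2=11$ |
| two are nonzero and proportional, the third is zero | $5+6=11$ |

So the $Z_i$ intersect properly, and $R/J$ is Cohen–Macaulay. Moreover, each component of $V(J)$ is dominated by a stratum in the first two rows, through a generically finite map. Consequently, at a general point of the component, the columns of $A_i$ span $W_i$.

At such a point $Z_i$ is smooth. A conormal vector $\xi_i$ to $Z_i$ is a family of covectors $\xi_i(j)\in W_i^\perp$, for $j\in A_i$, satisfying

$$\sum_{j\in A_i}v_j\otimes\xi_i(j)=0.\tag{$*$}$$

Suppose that $\xi_1+\xi_2+\xi_3=0$. Then the $\xi_i$ vanish at private columns. At the vertex $j\in A_i\cap A_{i'}$, the covector $\xi_i(j)=-\xi_{i'}(j)$ annihilates $W_i+W_{i'}$.

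On a stratum in the first row, $v_j=0$ implies $W_i+W_{i'}=\mathbb C^4$ at a general point. So the $\xi_i$ vanish at the zero vertices. The remaining vertices of $A_i$ are independent, and $(*)$ gives $\xi_i=0$.

On the stratum in the second row, $(*)$ shows that the six covectors at the vertices differ only by nonzero scalars. They therefore annihilate $W_1+W_2+W_3$, which is $\mathbb C^4$ at a general point. Again all $\xi_i=0$.

Thus the $Z_i$ meet transversally at a general point of every component. The ring $R/J$ is Cohen–Macaulay and generically reduced, so it is reduced. This settles $d\le4$.

For $d>4$, by Lemma 2 it suffices to show $I_5([\ell])_c\subseteq J$. Given five columns, some $A_i$ has at most one of them among its private columns. So four of them lie in the union of the other two sets. By Laplace expansion,

$$I_5([\ell])\subseteq\sum_{i<i'}I_4(A_i\cup A_{i'}).$$

An element of $I_4(A_i\cup A_{i'})_c$ vanishes at every zero of $I_3(A_i)+I_3(A_{i'})$. Indeed, if the common vertex vector is nonzero, then $A_i\cup A_{i'}$ has rank at most 3. If it is zero, the element vanishes because it has positive degree in that vector. By (F1), the element lies in $I_3(A_i)+I_3(A_{i'})\subseteq J$. ∎

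## 4. The radical cases of Theorem A

We apply Lemma 1 throughout. For $k\le2$, every $J_A$ is radical by (F1). For $k=t=3$, every $J_A$ is radical by Proposition 4.

For $\ell=t+1$ and any $k$, we have $J_A=\sum_{j\in G}I_t([\ell]\setminus\{j\})$ for some $G\subseteq[\ell]$. This is zero or is radical by (F2), applied with $C=[\ell]\setminus G$. The case $\ell=t$ follows.

It remains to treat $t=3$ and $(k,\ell)=(4,5)$. Here $J_A$ need not be radical [BSV], so admissibility is essential.

Put $J=J_A$, and let $f\in(\sqrt J)_c$ with $c$ admissible. By the cases already done, we may assume that $A$ is a cover and that all $|A_i|\ge3$. Then all $c_j>0$, and $\sum_j|T(j)|\ge12$.

**Step 1: reduction to $d=3$.** Let $J^+\subseteq J$ be the sum of the ideals $I_4(B)$ over the 4-sets $B$ that contain three elements of some $A_i$. It is radical by the case $\ell=t+1$ with $t=4$.

A zero of $J^+$ of rank at least 4 is a zero of $J$, since an independent triple of its columns extends to an independent 4-set. Hence $\sqrt J\cap I_4([5])\subseteq J^+$. By Lemma 2 we may take $d=3$.

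**Step 2: a nested pair.** Suppose there are no columns $p\ne q$ with $|T(p)|\ge2$ and $T(p)\subseteq T(q)$. If some $|T(j)|=4$, then $\sum_j|T(j)|=8$, which is too small.

Otherwise, let $s$ be the number of columns with $|T(j)|=3$. Their sets $T(j)$ are distinct. Two distinct triples in $[4]$ leave only one pair contained in neither, and three leave none. So $\sum_j|T(j)|$ is at most $11$ for $s\le1$, at most $10$ for $s=2$, and at most $11$ for $s=3$.

Thus $s=4$. Let $B$ be the set of these four columns. The fifth column lies in a single set, say $A_1$. Then $J=I_3(B)+I_3(A_1)$, which is radical by (F1).

We may therefore assume that such a pair $p,q$ exists. Admissibility gives $c_q\ge2$.

**Step 3: removing $p$ from the generators.** Put $D=I_2(\{p,q\})$. By Lemma 3 and the case $\ell=4$, we may assume $f\in D$. Put

$$B=\bigcup_{i\in T(p)}A_i,\qquad J'=I_3(B)+\sum_{i\notin T(p)}I_3(A_i)\supseteq J.$$

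The ideal $J'$ has at most three summands, so $f\in J'$ by Proposition 4.

By (F2), the brackets $[p,q,j]$ with $j\in B$ generate a radical ideal $E$. Comparing zero sets gives $E=D\cap I_3(B)$. Since $T(p)\subseteq T(q)$, we have $E\subseteq J$. In particular $DJ'\subseteq J$.

For $j,j'\in B$ and each coordinate $h$, we have

$$(v_q)_h\,[p,j,j']-(v_p)_h\,[q,j,j']\in D\cap I_3(B)=E.$$

Since $c_q>0$, we may use these relations to change $f$ modulo $E$ so that

$$f=\sum_{j\in G}h_jg_j,\qquad f\in D.$$

Here the $h_j$ are multihomogeneous, $g_j$ is the signed maximal minor omitting column $j$ of the $3\times4$ matrix without column $p$, and $G$ indexes those $g_j$ that are generators of $J'$.

**Step 4: lifting a syzygy.** Substituting $v_p\mapsto v_q$ gives $\sum_{j\in G}\bar h_jg_j=0$.

By the Hilbert–Burch theorem, the syzygies of all four $g_j$ are the tuples $(\xi\cdot v_j)_j$, where $\xi$ is a vector of three polynomials. Such a tuple is supported on $G$ when $\xi\cdot v_j=0$ for $j\notin G$. The module of these $\xi$ is generated by:

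- the standard basis vectors, if $|G|=4$;
- their cross products with the column outside $G$, if $|G|=3$;
- the cross product of the two columns outside $G$, if $|G|=2$.

It is zero if $|G|\le1$. In every case the generating syzygies $\sigma=(\sigma_j)$ are multihomogeneous, and $\sigma_jg_j$ has degree at most 2 in $v_q$.

Write $(\bar h_j)_j=\sum_\sigma\bar u_\sigma\sigma$ homogeneously. Since $c_q\ge2$, each $\bar u_\sigma$ has degree at least $c_p$ in $v_q$. So it lifts to a multihomogeneous $u_\sigma$ of degree $c_p$ in $v_p$. Then $h'_j=h_j-\sum_\sigma u_\sigma\sigma_j$ is multihomogeneous and is killed by the substitution, so $h'_j\in D$. Finally,

$$f=\sum_jh'_jg_j\in DJ'\subseteq J.$$

## 5. The non-radical cases of Theorem A

Non-radicality passes to larger $k,\ell,d$. So it suffices to take $d=t$ and treat the three cases below.

In each case we give a cover $A$, a multihomogeneous $f\in R$, and a homomorphism $\varphi$ from $R$ to a $\mathbb C$-algebra, such that:

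- $f$ vanishes at every point of $V(J_A)$ that has no zero column;
- $\varphi(J_A)=0$ and $\varphi(f)\ne0$;
- $\varphi$ sends some coordinate $y_j$ of each column $v_j$ to 1.

Then $f\prod_jy_j^k$ lies in $\sqrt{J_A}\setminus J_A$ and has admissible degree. By Lemma 1, $I$ is not radical.

**The case $t=3$, $(k,\ell)=(4,6)$.** Take $A=(123,\,234,\,135,\,126)$ and $f=[235][246]$.

Consider a point of $V(J_A)$ with nonzero columns and $[235]\ne0$. Then

$$v_1\in\langle v_2,v_3\rangle\cap\langle v_3,v_5\rangle=\langle v_3\rangle.$$

Hence $v_4,v_6\in\langle v_2,v_3\rangle$, and $[246]=0$.

Define $\varphi:R\to\mathbb C[\varepsilon]/(\varepsilon^2)$ by

$$(v_1,\dots,v_6)\mapsto\begin{pmatrix}1&1&1&1&1&1\\0&0&\varepsilon&1&1&0\\ \varepsilon&0&0&0&-1&1\end{pmatrix}.$$

The four generators map to $\varepsilon^2,\,0,\,-\varepsilon^2,\,0$, which are all zero. On the other hand $\varphi(f)=-\varepsilon\ne0$.

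**The case $t=3$, $(k,\ell)=(5,5)$.** Take $A_i=\{i,i+1,i+2\}$, with indices modulo 5, and $f=[124]$.

If $[124]\ne0$ at a point of $V(J_A)$, the same argument gives $v_3\in\langle v_2\rangle$ and $v_5\in\langle v_1\rangle$. Since $[345]=0$, one of $v_3,v_5$ is zero.

Substitute $v_j=(1,z_j)$, where $z_j$ is a pair of indeterminates. Then $[abc]$ becomes $\omega_{ab}+\omega_{bc}+\omega_{ca}$, where $\omega_{ab}=\det(z_a,z_b)$. The ten quadrics $\omega_{j,j+1},\omega_{j,j+2}$ are linearly independent. The functional with $\omega_{j,j+1}\mapsto1$ and $\omega_{j,j+2}\mapsto2$ kills the five generators and sends $f$ to 5.

All these polynomials are homogeneous quadrics, so the image of $f$ is not in the ideal of the five generators. Let $\varphi$ be the map to the quotient by that ideal.

**The case $t\ge4$, $(k,\ell)=(4,t+2)$.** We use a cone over the non-radical determinantal facet ideal of [BSV]. The columns are $1,2,3,4,q$ and a set $O$ of $t-3\geq 1$ further columns. Take $A_i=O\cup\{q,i,i+1\}$, with $i$ modulo 4. Let

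$$f=[O,q,1,3]\cdot\mu,$$

where $\mu$ is the $(t-1)$-minor on the columns $O\cup\{2,4\}$ that omits row $t-1$.

If $[O,q,1,3]\ne0$ at a point of $V(J_A)$, then $v_2$ and $v_4$ lie in the $(t-2)$-dimensional span of the columns $O\cup\{q\}$. So $\mu=0$.

Send the columns of $O$ to the standard basis vectors $\mathbf e_1,\dots,\mathbf e_{t-3}$. Send each other $v_j$ to $\mathbf e_1+z_j$, where $z_j$ occupies the last three coordinates. Take $z_1=(1,0,0)$ and $z_3=(0,0,1)$, and let $z_2,z_q,z_4$ be the columns of a generic $3\times3$ matrix $(z_{ab})$.

Up to sign, the generators become the four adjacent 2-minors of this matrix, and $f$ becomes $z_{22}(z_{11}z_{33}-z_{13}z_{31})$. Consider the sum of the coefficients of

$$z_{11}z_{22}z_{33},\qquad z_{12}z_{21}z_{33},\qquad z_{11}z_{23}z_{32}.$$

This sum is zero on every multiple of an adjacent minor, and is $\pm1$ on the image of $f$. Let $\varphi$ be the map to the quotient by the adjacent minors.

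This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Fix a cover $A$, and stratify $F_A$ by the type of $(W_1,W_2,W_3)$. The triples of one type form a $\mathrm{GL}_d$-orbit. The corresponding stratum is open in the vector bundle over this orbit with fibre $\prod_jW_{T(j)}$. So each stratum is empty or irreducible.

By the reduction theorem, we must find the nonempty strata that contain a neighbourhood in $F_A$ of their general point.

We use Rado's theorem [Ra] in the following form: general vectors chosen from subspaces $L_1,\dots,L_s$ span a space of dimension

$$\min_{\Sigma\subseteq[s]}\Bigl(\dim\sum_{p\in\Sigma}L_p+s-|\Sigma|\Bigr).$$

**Nonemptiness.** Condition 1 says that a general $v_j\in W_{T(j)}$ is nonzero and lies in no further $W_i$. To decide whether the columns of $A_1$ span $W_1$, apply Rado's theorem. The relevant sums of subspaces are $0$, $W_{123}$, $W_{12}$, $W_{13}$ and $W_{12}+W_{13}$. The resulting five inequalities are condition 2 for $i=1$. By symmetry, the stratum is nonempty exactly when conditions 1 and 2 hold.

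**The meaning of conditions 3–5.** Put $\sigma=\dim(W_1+W_2+W_3)$. The direct sum decomposition gives

$$a_\emptyset=d-\sigma,\qquad a_i=\sigma-2r+w_{[3]\setminus\{i\}},\qquad e=3r-\sigma-\sum_Pw_P+w_{123}.\tag{$**$}$$

In particular, the type is determined by $\sigma$ and the $w_T$.

Let $K$ be the kernel of the sum map $W_1\oplus W_2\oplus W_3\to\mathbb C^d$. It has dimension $3r-\sigma$. A column $j\in A_i\cap A_{i'}$ gives an element of $K$ with $v_j$ in position $i$ and $-v_j$ in position $i'$. Call these elements *column relations*.

We claim that, at a general point of the stratum, conditions 3–5 are equivalent respectively to:

- **(3′)** if $a_\emptyset>0$, the column relations span $K$;
- **(4′)** if $a_i>0$ and $P=[3]\setminus\{i\}$, the columns with $T(j)\supseteq P$ span $W_P$;
- **(5′)** if $e>0$, the columns with $T(j)=[3]$ span $W_{123}$.

The columns with $T(j)=[3]$ span a subspace of codimension $b$ in $W_{123}$. This gives the claim for conditions 4 and 5.

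For condition 3, divide $K$ by the relations coming from these columns. The quotient has dimension $e+\sum_Pa_P+2b$. The columns with $T(j)=P$ give $n_P$ general vectors in the image of a copy of $W_P$. For a set $\Sigma$ of pairs, the sum of these images has dimension $\sum_{P\in\Sigma}a_P+\min(|\Sigma|,2)\,b$. By Rado's theorem, the column relations span $K$ exactly when

$$\sum_{P\notin\Sigma}(n_P-a_P)+\min(|\Sigma|,2)\,b\ge e+2b\quad\text{for all }\Sigma.$$

These inequalities are equivalent to the conclusion of condition 3.

**Sufficiency.** Suppose (3′)–(5′) hold at $v$, and use primes for the invariants of a nearby point of $F_A$. Semicontinuity gives $\sigma'\ge\sigma$ and $w'_T\le w_T$. If $K$ is spanned at $v$ by column relations, or $W_T$ by columns lying in it, then its dimension cannot drop nearby.

First, $\sigma'=\sigma$. This is clear if $a_\emptyset=0$, and otherwise follows from (3′).

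Next, $w'_P=w_P$ for $P=[3]\setminus\{i\}$. If $a_i=0$, this follows from $a_i'\ge0$ and $(**)$. Otherwise it follows from (4′).

Finally, $w'_{123}=w_{123}$. If $e=0$, this follows from $e'\ge0$ and $(**)$. Otherwise it follows from (5′). So the type is constant near $v$.

**Necessity.** Suppose one of (3′)–(5′) fails at $v$. We construct a curve $v(\varepsilon)$ through $v$ along which each $A_i$ has rank at most $r$. For small $\varepsilon$ it lies in $F_A$, because the other conditions defining $F_A$ are open. In each case the type changes for $\varepsilon\ne0$, so the stratum contains no neighbourhood of $v$.

*Suppose (3′) fails.* Choose $z\notin W_1+W_2+W_3$. Choose a functional $(\xi_1,\xi_2,\xi_3)$ on $\bigoplus W_i$ that kills the column relations but not $K$. Then $\xi_i(v_j)$ is independent of $i\in T(j)$, so we can put

$$v_j(\varepsilon)=v_j+\varepsilon\,\xi_i(v_j)z.$$

The new spaces are $\{y+\varepsilon\xi_i(y)z:y\in W_i\}$. For $\varepsilon\ne0$ their sum contains $z$, and hence every $W_i$. So $\sigma$ increases.

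*Suppose (4′) fails, say for $i=1$.* Choose $z\in W_1\setminus(W_2+W_3)$. Choose a functional $\xi$ on $W_2$ that kills the columns of $A_2\cap A_3$ but not $W_{23}$. Add $\varepsilon\xi(v_j)z$ to $v_j$ for each $j\in A_2$.

The spaces $W_1$ and $W_3$ are unchanged, and $W_2$ becomes $\{y+\varepsilon\xi(y)z:y\in W_2\}$. So $W_{23}$ shrinks to $W_{23}\cap\ker\xi$.

*Suppose (5′) fails.* In one two-dimensional summand, choose nonzero $z_i\in W_i$ with $z_1+z_2+z_3=0$. Choose a functional $\xi$ on $\mathbb C^d$ that kills the $z_i$ and the columns with $T(j)=[3]$, but not $W_{123}$. Add $\varepsilon\xi(v_j)z_1$ to $v_j$ for $j\in A_3\setminus A_2$. Add $-\varepsilon\xi(v_j)z_2$ to $v_j$ for $j\in A_3\cap A_2$.

The spaces $W_1$ and $W_2$ are unchanged. The columns of $A_3$ now lie in $\{y+\varepsilon\xi(y)z_1:y\in W_3\}$, because this space contains $z_3$ and $-z_2=z_1+z_3$. If $y+\varepsilon\xi(y)z_1\in W_1\cap W_2$ with $y\in W_3$, then projection to the chosen summand gives $\xi(y)=0$. So $W_{123}$ shrinks to $W_{123}\cap\ker\xi$. ∎

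## 7. Proof of Theorem C

Here the $W_i$ are lines in $\mathbb P^{d-1}$. On $F_A$ we have $W_i=W_{i'}$ exactly when $A_i=A_{i'}$. Each line is spanned by its columns, and distinct lines share at most one point. Hence (L1) and (L2) are necessary for $F_A\ne\emptyset$.

Assume that they hold. Discard repeated sets, and identify any two columns that lie together in two of the remaining sets. This gives an incidence structure with at most five lines. Each line has at least two points, and two lines share at most one.

Let $G_d$ be the variety of its realizations by distinct points and distinct lines of $\mathbb P^{d-1}$, with exactly the prescribed incidences. Up to scaling the columns, $G_d$ is dense in $F_A$, since points lying on a single line can be moved apart. It suffices to show that $G_d$ is nonempty and irreducible.

**The plane.** At most two points lie on three or more lines, because three such points would require six lines. Choose these points first. Then choose the lines, each through at most two given points. The points on exactly two lines are now determined. Finally choose the points that lie on a single line.

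This exhibits $G_3$ as an open subset of an irreducible variety. It is nonempty: all lines but at most one move in a pencil or freely, so they can be chosen in turn to avoid unwanted concurrences. It follows that $G_d\ne\emptyset$ for every $d\ge3$.

**Higher dimensions.** We use induction on the number of lines, following the line-removal idea of [CMM, Theorem 2]. Suppose that some line has at most two points lying on other lines. Delete it, together with its other points. Then $G_d$ is open in a bundle with irreducible fibres over the realization space of the smaller structure, so it is irreducible.

Otherwise every line meets other lines in at least three distinct points. We claim that every realization is then planar. Recall that three lines meeting pairwise in distinct points are coplanar.

- With four lines, any two meet and no three are concurrent. So all are coplanar.
- With five lines and a point $o$ on at least three of them, exactly three pass through $o$. Each of these meets both remaining lines away from $o$. The plane spanned by $o$ and one remaining line contains all five.
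- With five lines and no such point, each line fails to meet at most one other. Since five is odd, some line $L$ meets all the others. The other four can be ordered so that consecutive ones meet. Hence they all span the same plane with $L$.

So $G_d$ is a bundle over the Grassmannian of planes with fibre $G_3$, and it is irreducible.

**Sharpness.** Let the $A_i$ be the three rows and three columns of a $3\times3$ array, and let $d=4$. The planar realizations form a closed subset of dimension $3+12=15$.

In a nonplanar realization the three row lines are pairwise skew, and each column line is determined by its point on the first row line. Such realizations exist on a smooth quadric, and they form an open subset of dimension $12+3=15$. So the realization space is reducible. ∎

**Counting for $k=t=3$.** Put $u=\exp(x)-1$ and $w=\exp(x)-1-x$. By Theorems A and C, $I$ is an irredundant intersection of $N_\ell$ primes, where $N_\ell$ is the coefficient of $x^\ell/\ell!$ in

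$$w+3(w^2+u^3)+w^3+3u^3w+3u^4\exp(x)+u^3\exp(3x)+u^4.$$

The terms count, in order: one line; two lines; three disjoint lines; a meeting pair and a disjoint line; a path; a triangle; three concurrent lines. This gives $N_3=25$, $N_4=331$ and $N_5=3241$.

The value $N_4$ corrects the count of 319 in [CMM]. The orbit denoted $I_{1,4,8,12}$ there is a triangle with one doubled vertex. It has $3\cdot4!/2=36$ members, whereas 24 are listed.

## References

- [AALMS] P. Alexandersson, Y. Alexandr, E. Liwski, F. Mohammadi, P. Semnani, *Decomposing determinantal varieties from statistics via matroid theory*, arXiv:2601.15128.
- [ADFMSY] Y. Alexandr, K. Dawson, H. Friedman, F. Mohammadi, P. Semnani, T. Yu, *Decomposing conditional independence ideals with hidden variables*, arXiv:2505.02404.
- [BSV] B. Benedetti, L. Seccia, M. Varbaro, *Hamiltonian paths, unit-interval complexes, and determinantal facet ideals*, arXiv:2101.09243.
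- [BV] W. Bruns, U. Vetter, *Determinantal Rings*, Lecture Notes in Math. 1327, Springer, 1988.
- [CGMM] O. Clarke, K. Grace, F. Mohammadi, H. J. Motwani, *Matroid stratifications of hypergraph varieties, their realization spaces, and discrete conditional independence models*, arXiv:2103.16550.
- [CMM] O. Clarke, F. Mohammadi, H. J. Motwani, *Conditional probabilities via line arrangements and point configurations*, arXiv:2011.02450.
- [CMR] O. Clarke, F. Mohammadi, J. Rauh, *Conditional independence ideals with hidden variables*, arXiv:1901.03059.
- [DEP] C. De Concini, D. Eisenbud, C. Procesi, *Young diagrams and determinantal varieties*, Invent. Math. 56 (1980).
- [EHU] D. Eisenbud, C. Huneke, B. Ulrich, *The regularity of Tor and graded Betti numbers*, Amer. J. Math. 128 (2006).
- [Fi] A. Fink, *The binomial ideal of the intersection axiom for conditional probabilities*, J. Algebraic Combin. 33 (2011).
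- [Ga] P. Gabriel, *Unzerlegbare Darstellungen I*, Manuscripta Math. 6 (1972).
- [Ra] R. Rado, *A theorem on independence relations*, Quart. J. Math. 13 (1942).
- [Se] L. Seccia, *Knutson ideals of generic matrices*, arXiv:2101.06496.
- [St] B. Sturmfels, *Gröbner bases and Stanley decompositions of determinantal rings*, Math. Z. 205 (1990).
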